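\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ab}{\mathrm{ab}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\coker}{coker}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newtheorem*{remark*}{Remark}

\begin{document}

\title[Exact realization multiplicities]{The exact realization multiplicity of $\F_p[\Z/p^n\Z]^k\rtimes\Z/p^n\Z$}
\author{Claude}
\date{Autonomous unpublished manuscript}

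\begin{abstract}
Berg and Schultz proved that a field which realizes $\F_p[\Z/p^n\Z]^k\rtimes\Z/p^n\Z$ as a Galois group does so at least $p^k$ times, provided $p^n>2$. We find the true minimum for all $p$, $n$ and $k$. It is $p^n(p+1)$ when $p$ is odd and $k=1$, it is $1$ when $p^n=2$, and it is $p^k$ otherwise. We also extend their bound from cyclic to arbitrary finite factor groups, and for odd $p$ we compute the realization multiplicity of every two-generator metabelian $p$-group which is not metacyclic.
\end{abstract}


\maketitle

\parskip=8pt plus 2pt minus 2pt

\section{Introduction}

A field which has one Galois extension with a given finite group $\Gamma$ is sometimes forced to have many. To measure this, let $\nu(\Gamma,F)$ count the Galois extensions of $F$ with group $\Gamma$ inside a separable closure, and let $\mathfrak{F}(\Gamma)$ be the class of fields for which this count is nonzero. The \emph{realization multiplicity} of $\Gamma$ is
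$$\nu(\Gamma)=\min_{F\in\mathfrak{F}(\Gamma)}\nu(\Gamma,F).$$
The first groups with $\nu(\Gamma)>1$ were found by Jensen \cite{J}, and Jensen and Prestel \cite{JP} made an extensive study of $2$-groups.

For a prime $p$, a finite group $G$ and an integer $k\geq1$, put
$$\Gamma_k(G)=\F_p[G]^k\rtimes G.$$
Berg and Schultz \cite[Th.~1.1]{BS} showed that $\nu(\Gamma_k(\Z/p^n\Z))\geq p^k$ whenever $p^n>2$. Schultz \cite{S} then obtained the same lower bound for many other extensions of $\Z/p^n\Z$ by modules with $k$ free summands, and he counted the solutions of the associated embedding problems over a fixed cyclic extension. For odd $p$, Chebolu, Min\'a\v{c} and Schultz \cite[\S5]{CMS} computed realization multiplicities for extensions of $\Z/p\Z$ by cyclic modules, using a field whose Galois group is free pro-$p$ of rank two.

Our main result replaces the inequality of Berg and Schultz by an equality.

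\begin{theorem}\label{th:main}
For every prime $p$ and all $n,k\geq1$,
$$\nu\left(\F_p[\Z/p^n\Z]^k\rtimes\Z/p^n\Z\right)=
\begin{cases}
p^n(p+1)&\text{if $p$ is odd and $k=1$,}\\
1&\text{if $p^n=2$,}\\
p^k&\text{otherwise.}
\end{cases}$$
\end{theorem}

So the bound $p^k$ is attained except when $p$ is odd and $k=1$, where it is too small by a factor of $p^{n-1}(p+1)$. We claim no novelty for the case $n=k=1$: the group is then dihedral of order $8$ or belongs to the family studied in \cite{CMS}.

Theorem \ref{th:main} comes from two more general results. The first allows any finite factor group. Let $r_p(G)$ be the largest number of generators required by a $p$-subgroup of $G$, and set
$$s_p(G)=r_p(G)\quad(p\text{ odd}),\qquad s_2(G)=\min\{r_2(G_0):[G:G_0]\leq2\}.$$
For example, $s_p((\Z/p^n\Z)^r)$ equals $r$ if $p^n>2$, and $r-1$ if $p^n=2$.

\begin{theorem}\label{th:general}
For every prime $p$, every finite group $G$ and every $k\geq1$,
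$$\nu\left(\F_p[G]^k\rtimes G\right)\geq p^{k\,s_p(G)}.$$
Equality holds if $G=(\Z/p^n\Z)^r$ and $k>r\geq1$, and also if $p=2$, $k=1$ and $G=\Z/2^n\Z$.
\end{theorem}

The second covers the remaining case. We write $\Phi$ for the Frattini subgroup.

\begin{theorem}\label{th:two}
Let $p$ be odd, and let $\Gamma$ be a finite two-generator metabelian $p$-group which is not metacyclic. Then $\nu(\Gamma)$ is the number of normal subgroups of the free pro-$p$ group of rank two with quotient $\Gamma$. That is,
$$\nu(\Gamma)=\frac{(p^2-1)(p^2-p)\,|\Phi(\Gamma)|^2}{|\Aut(\Gamma)|}.$$
\end{theorem}

The method of \cite{BS} is to fix the cyclic extension $K/F$ and count free submodules in the space that parametrizes elementary $p$-abelian extensions of $K$. We keep this method for Theorem \ref{th:general}. A decomposition of that space is known for cyclic $p$-groups \cite{MSS1,MSS2}, and for all $p$-groups over fields whose maximal pro-$p$ Galois group is free \cite{HMNST}. In our generality none is available, and we use a rank count over $\Z_p$ instead.

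A fixed $K$ cannot account for the value $p^n(p+1)$, since one has to produce many other cyclic extensions over which the embedding problem is solvable. For this we prove that, for odd $p$, a finitely generated maximal pro-$p$ Galois group either has a very simple metabelian form or maps onto the free metabelian pro-$p$ group of rank two (Theorem \ref{th:alternative}). For fields containing a primitive $p$th root of unity, this alternative can also be deduced from Pstr\k{a}gowski's recent proof of the elementary type conjecture \cite{P}. Since $\nu$ is a minimum over all fields, we need it without that hypothesis. Our proof is independent of \cite{P}, and its only arithmetic input is Hilbert's Theorem 90.

Section \ref{sec:known} collects the tools we need. Section \ref{sec:general} proves the estimate behind Theorem \ref{th:general}, and section \ref{sec:examples} constructs the extremal fields. Section \ref{sec:metabelian} establishes the alternative just described, and section \ref{sec:proofs} assembles the three theorems.

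\section{Notation and Known Results}\label{sec:known}

Subgroups of profinite groups are closed, homomorphisms and cochains are continuous, and generation is topological. The minimal number of generators of $H$ is $d(H)$. We write $G_F$ for the absolute Galois group of $F$ and $G_F(p)$ for its maximal pro-$p$ quotient. The free pro-$p$ group of rank two is $\cF$, and $\cM=\cF/\cF''$ is its maximal metabelian quotient.

The elementary $p$-abelian extensions of a field $K$ are parametrized by $J(K)=H^1(G_K,\F_p)$. The next two lemmas are versions, for an arbitrary finite group, of arguments in \cite{Wa} and \cite{BS}.

\begin{lemma}\label{le:dictionary}
Let $K/F$ be Galois with finite group $G$. The submodules of $J(K)$ isomorphic to $\F_p[G]^k$ correspond bijectively to the Galois extensions $L/F$ containing $K$ for which $\Gal(L/K)\simeq\F_p[G]^k$ as a $G$-module. Each such $L$ has $\Gal(L/F)\simeq\Gamma_k(G)$.
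\end{lemma}

\begin{proof}
A finite submodule of $J(K)$ is dual to the Galois group of the corresponding extension of $K$. Free modules are self-dual, and $H^2(G,\F_p[G]^k)=0$.
\end{proof}

\begin{lemma}\label{le:count}
Let $V\simeq\F_p[G]^k$ be a submodule of an $\F_p[G]$-module $J$. Then $J=V\oplus W$ for some submodule $W$, and $J$ has at least $|W|^k$ submodules isomorphic to $V$. If $G$ is a nontrivial $p$-group acting trivially on $W$, it has exactly $|W|^k$.
\end{lemma}

\begin{proof}
The complement exists because $V$ is injective. The graphs of the $|W|^k$ homomorphisms $V\to W$ are distinct submodules isomorphic to $V$. Under the last hypothesis, $\sum_{g\in G}g$ annihilates $W$. Any submodule $V'\simeq V$ then satisfies $(V')^G=(\sum g)V'\subseteq V$, so $V'\cap W=0$ and $V'$ is a graph.
\end{proof}

Let $\cG$ be a profinite group and $\theta:\cG\to1+p\Z_p$ a character. We write $M(i)$ for the twist of a module $M$ by $\theta^i$. Note that $\F_p(1)=\F_p$.

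\begin{definition*}
The pair $(\cG,\theta)$ is \emph{$1$-cyclotomic} if
$$H^1(U,\Z/p^m\Z(1))\to H^1(U,\F_p)$$
is surjective for all open subgroups $U$ and all $m\geq1$.
\end{definition*}

This property passes to closed subgroups by taking direct limits. It has been studied by Efrat, Quadrelli and Weigel \cite{EQ,QW,Q}, and for trivial $\theta$ by W\"urfel \cite{Wu}. The usual descent from $F(\mu_p)$ shows that it is available over every field.

\begin{proposition}\label{prop:h90}
For every field $F$ there is a character $\theta:G_F\to1+p\Z_p$ such that $(G_F,\theta)$ and $(G_F(p),\theta)$ are $1$-cyclotomic.
\end{proposition}

\begin{proof}
In characteristic $p$ we have $\operatorname{cd}_pG_F\leq1$, and $\theta=1$ works for $G_F$. Otherwise let $\theta$ be the $p$-adic cyclotomic character followed by the projection $\Z_p^\times\to1+p\Z_p$. Let $E/F$ be finite and separable. Over $E(\mu_p)$ we have $\Z/p^m\Z(1)\simeq\mu_{p^m}$, so the required surjectivity holds there by Kummer theory. It descends to $E$ on taking invariants under $\Gal(E(\mu_p)/E)$, whose order is prime to $p$.

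Finally, $\theta$ factors through $G_F(p)$. The kernel of $G_F\to G_F(p)$ has no quotient of order $p$, so inflation identifies the groups $H^1$ in question.
\end{proof}

\begin{lemma}\label{le:integral}
Let $(\cG,\theta)$ be $1$-cyclotomic, and let $U$ be a subgroup with $H^1(U,\F_p)$ finite. Then $H^1(U,\Z_p(1))$ is a finitely generated $\Z_p$-module whose reduction modulo $p$ is $H^1(U,\F_p)$. Its torsion subgroup is cyclic, and is trivial exactly when $\theta(U)=1$. Moreover $H^2(U,\Z_p(1))$ is torsion-free.
\end{lemma}

\begin{proof}
The groups $H^1(U,\Z/p^m\Z(1))$ are finite, so their inverse limit $H^1(U,\Z_p(1))$ is compact and maps onto $H^1(U,\F_p)$. Now use Nakayama's lemma and the long exact sequence of $0\to\Z_p(1)\xrightarrow{p}\Z_p(1)\to\F_p\to0$.
\end{proof}

We will also use two published theorems.
\begin{itemize}
\item[(A)] A free profinite product of finitely many absolute Galois groups is an absolute Galois group \cite{E,Ko}. Hence the groups $G_F(p)$ form a class closed under finite free pro-$p$ products.
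\item[(B)] If $R$ is an open normal subgroup of $\cF$, then the class of the extension $\cF/[R,R]$ in $H^2(\cF/R,R^{\ab})$ has order $[\cF:R]$. This is \cite[Th.~3.6.4]{NSW}, applied to a group of strict cohomological dimension $2$.
\end{itemize}

\section{Generalizing to arbitrary factor groups}\label{sec:general}

In view of Lemma \ref{le:count}, a lower bound for $\nu(\Gamma_k(G))$ will follow from a lower bound on the complement of a free submodule of $J(K)$.

\begin{proposition}\label{prop:complement}
Let $K/F$ be Galois with finite group $G$, and suppose that $J(K)$ contains a submodule $V\simeq\F_p[G]^k$. Then
$$\dim J(K)\geq k|G|+s_p(G).$$
\end{proposition}

\begin{proof}
We may assume that $J(K)$ is finite. By inflation--restriction, so is $J(E)$ for each intermediate field $E$. Take $\theta$ from Proposition \ref{prop:h90} and put $\hat J(E)=H^1(G_E,\Z_p(1))$. Let $e(E)$ be $0$ if $\theta(G_E)=1$, and $1$ otherwise. Lemma \ref{le:integral} gives
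$$\rk\hat J(E)=\dim J(E)-e(E).$$

Lift the inclusion of $V$ to a $G$-homomorphism $\phi:\Z_p[G]^k\to\hat J(K)$. This map is injective modulo $p$, and the torsion of $\hat J(K)$ is generated by $e(K)$ elements. Therefore $\rho=\rk(\ker\phi)$ is at most $e(K)$.

Define a character $\epsilon:G\to\Z_p^\times$ as follows. If $e(K)=0$, it is the character induced by $\theta$. If $e(K)=1$, it gives the action of $G$ on $\ker\phi$, and is trivial when $\rho=0$. The image of $\epsilon$ has order dividing $p-1$ for odd $p$, and order at most $2$ for $p=2$. Hence $\ker\epsilon$ contains a $p$-subgroup $H$ with $d(H)\geq s_p(G)$. Let $E=K^H$. By construction $e(E)=e(K)$, and $H$ acts trivially on $\ker\phi$.

Put $C=\coker(\phi)\otimes\Q_p$. Restriction identifies $\hat J(E)\otimes\Q_p$ with $(\hat J(K)\otimes\Q_p)^H$, so
\begin{align*}
\dim C&=\dim J(K)-e(K)-k|G|+\rho,\\
\dim C^H&=\dim J(E)-e(K)-k[G:H]+\rho.
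\end{align*}
It follows that $\dim J(K)-k|G|\geq\dim J(E)-k[G:H]$. By Lemma \ref{le:dictionary}, the field $E$ has an extension with group $\F_p[G]^k\rtimes H$. The Frattini quotient of this group has rank $k[G:H]+d(H)$, so $\dim J(E)-k[G:H]\geq d(H)$.
\end{proof}

\section{Constructing fields with few realizations}\label{sec:examples}

In this section $G=(\Z/p^n\Z)^r$ with $r\geq1$, $B=\F_p[G]^k$ and $\Gamma=B\rtimes G$. Then $d(\Gamma)=k+r$. For $1\neq g\in G$, the fixed module $B^g$ is the image of $\sum_{h\in\langle g\rangle}h$, which lies in the augmentation ideal. Thus
\begin{equation}\label{eq:fixed}
B^g\subseteq[\Gamma,\Gamma]\subseteq\Phi(\Gamma).
\end{equation}

Our fields come from free pro-$p$ products, which Min\'a\v{c} and Swallow \cite{MS} also used to prescribe the module $J(K)$. The iterated Laurent series fields in $j$ variables over $\mathbb{C}$ and $\mathbb{R}$ have absolute Galois groups $\hat\Z^j$ and $\hat\Z^j\rtimes\Z/2\Z$, the action being inversion. By (A), every free product below, including $\cF$, is therefore of the form $G_F(p)$.

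\begin{lemma}\label{le:product}
Suppose that $G_F(p)=\cH*\cA$, where $\cH$ is finitely generated and $d(\cA)=k$. Let $\cH\to G$ be a surjection with kernel $\cH_0$, and assume that $G$ acts trivially on $H^1(\cH_0,\F_p)$. Extend this surjection trivially to $\cA$, and let $K/F$ be the corresponding extension. Then $J(K)$ has exactly $p^{k\,d(\cH_0)}$ submodules isomorphic to $B$.
\end{lemma}

\begin{proof}
A cocycle on $\cH*\cA$ with values in $\F_p[G]$ is the same as a pair of cocycles on the factors, and coboundaries vanish on $\cA$. By Shapiro's lemma,
$$J(K)\simeq H^1(\cH,\F_p[G])\oplus\Hom(\cA,\F_p[G])\simeq H^1(\cH_0,\F_p)\oplus B.$$
Apply Lemma \ref{le:count}.
\end{proof}

\begin{proposition}\label{prop:upper}
Suppose that $k>r$, or that $p=2$ and $k=r=1$. Then some field $F$ has $\nu(\Gamma,F)=p^{k\,s_p(G)}$.
\end{proposition}

\begin{proof}
If $p^n=2$ and $k=r=1$, take $G_F(2)=\Z/2\Z*\Z/2\Z$. This pro-$2$ dihedral group has exactly one normal subgroup of index $8$, and the quotient is $\Gamma$. In all other cases take $G_F(p)=\cH*\cA$, where
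$$\cH=\begin{cases}\Z_p^r&\text{if }p^n>2,\\ \Z_2^{r-1}\rtimes\Z/2\Z&\text{if }p^n=2,\end{cases}
\qquad
\cA=\begin{cases}\Z_p^k&\text{if }k>r,\\ \Z/2\Z&\text{if }k=r=1.\end{cases}$$
The group $\cH$ has a unique normal subgroup $\cH_0$ with quotient $G$. We have $d(\cH_0)=s_p(G)$, and $G$ acts trivially on $H^1(\cH_0,\F_p)$. By Lemmas \ref{le:dictionary} and \ref{le:product}, it is enough to show that every surjection $\psi:\cH*\cA\to\Gamma$ maps $\cA$ into $B$.

Both groups need $k+r$ generators, so $\psi$ induces an isomorphism of Frattini quotients. Hence $A=\psi(\cA)$ has image of rank $k$ in $\Gamma/\Phi(\Gamma)$. Suppose that $A$ contains an element $(b,g)$ with $g\neq1$.

If $k>r$, then $A\cap B\subseteq B^g\subseteq\Phi(\Gamma)$, because $A$ is abelian. This gives $k\leq d(AB/B)\leq r$, a contradiction.

If $k=r=1$, then $p=2$, $n\geq2$, and $(b,g)$ is an involution generating $A$. Thus $g\in\Phi(G)$ and $b+gb=0$. The latter says that $b\in B^g$, so $A\subseteq\Phi(\Gamma)$ by \eqref{eq:fixed}. This is again a contradiction.
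\end{proof}

\begin{lemma}\label{le:free}
If $p$ is odd, $k=r=1$ and $G_F(p)=\cF$, then $\nu(\Gamma,F)=p^n(p+1)$.
\end{lemma}

\begin{proof}
An abelian subgroup of $\Gamma$ which is not contained in $B$ has order at most $|B^g|\,|G|$ for some $g\neq1$. This is at most $p^{p^{n-1}+n}$, which is less than $|B|=p^{p^n}$. So $B$ is characteristic, and each $\Gamma$-extension of $F$ determines the fixed field $K$ of $B$.

The field $F$ has $p^{n-1}(p+1)$ cyclic extensions $K$ of degree $p^n$. For each of them $\cF$ has a basis $x,y$ with $y$ trivial on $K$. Lemmas \ref{le:dictionary} and \ref{le:product}, with $\cH=\langle x\rangle$ and $\cA=\langle y\rangle$, show that exactly $p$ of the $\Gamma$-extensions determine $K$.
\end{proof}

\section{Finding free metabelian quotients}\label{sec:metabelian}

Throughout this section $p$ is odd, $\cG$ is a finitely generated pro-$p$ group, and $(\cG,\theta)$ is $1$-cyclotomic. The letter $q$ denotes a power of $p$. Our goal is the following alternative.

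\begin{theorem}\label{th:alternative}
Either $\cG$ maps onto $\cM$, or $\ker\theta$ is abelian and $gxg^{-1}=x^{\theta(g)}$ for all $g\in\cG$ and $x\in\ker\theta$.
\end{theorem}

Pairs of the second kind are called $\theta$-abelian. Quadrelli \cite{Q} showed that solvable $1$-cyclotomic pairs are of this kind.

We begin with the action on abelianizations. For a subgroup $N\subseteq\ker\theta$, put $X(N)=N^{\ab}(-1)$. Thus an element $t$ normalizing $N$ acts on $X(N)$ as $\theta(t)^{-1}$ times conjugation. Note that if $N$ is finitely generated, then $N^{\ab}$ is torsion-free, since each map $N\to\F_p$ lifts to $\Z/p^m\Z$ for all $m$.

\begin{lemma}\label{le:lattice}
Let $N\subseteq\ker\theta$, let $t\in\cG$ normalize $N$ and have infinite order modulo $N$, and put $X=X(N)$.
\begin{enumerate}
\item If $\langle N,t\rangle$ is finitely generated, then $X/(t-1)X$ is a free $\Z_p$-module of finite rank.
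\item If $N$ is finitely generated and $t$ acts trivially on $N/\Phi(N)$, then $t$ acts trivially on $X$.
\item If $N$ is finitely generated, then $t$ acts on $X$ with finite order, and its trace is a nonnegative integer.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $H=\langle N,t\rangle$. Since $H/N\simeq\Z_p$ has cohomological dimension one, restriction
$$H^1(H,\Z/p^m\Z(1))\to\Hom\bigl(X/(t-1)X,\Z/p^m\Z\bigr)$$
is onto for every $m$. So $X/(t-1)X$ is finitely generated, and each of its maps to $\F_p$ lifts to every $\Z/p^m\Z$. It is therefore torsion-free.

(2) We have $(t-1)X\subseteq pX$. By (1), this forces $(t-1)X=p(t-1)X$, and so $(t-1)X=0$.

(3) Some $t^{p^j}$ acts trivially on $N/\Phi(N)$, and hence on $X$ by (2). Let $m_0$ be the multiplicity of $1$ as an eigenvalue of $t$, and let $m_1$ be that of each primitive $p$th root of unity. The trace is $m_0-m_1$. Put $\bar X=X/pX$. Applying (1) to $t^p$ and to $t$, we find
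$$m_0+(p-1)m_1=\dim\bar X/(t-1)^p\bar X\leq p\dim\bar X/(t-1)\bar X=pm_0.$$
Hence $m_1\leq m_0$.
\end{proof}

Next we give a criterion for lifting a quotient $\Z_p^2$ to $\cM$.

\begin{proposition}\label{prop:lift}
Let $\pi=(a,b):\cG\to T=\Z_p^2$ be a surjection through which $\theta$ factors. Suppose that either $\theta\neq1$, or $\theta=1$ and $a\cup b=0$ in $H^2(\cG,\Z_p)$. Then $\cG$ maps onto $\cM$.
\end{proposition}

\begin{proof}
Let $U=\pi^{-1}(qT)$. We claim that inflation
$$H^2(qT,\Z_p(1))\to H^2(U,\Z_p(1))$$
is zero. By Lemma \ref{le:integral} it suffices to see that its image is torsion. If $\theta\neq1$, choose $t\in qT$ with $\theta(t)\neq1$. Since $qT$ is abelian, $\theta(t)-1$ annihilates its cohomology with coefficients in $\Z_p(1)$. If $\theta=1$, the image is generated by $(a/q)\cup(b/q)$, and $q^2$ times this class is the restriction of $a\cup b=0$. This proves the claim.

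By Shapiro's lemma, inflation $H^2(T,P)\to H^2(\cG,P)$ is zero whenever $P$ is a finite direct sum of copies of $\Z_p[T/qT](1)$. Every finite $p$-primary $T$-module $M$ is a quotient of such a $P$ for large $q$. The map $H^2(T,P)\to H^2(T,M)$ is onto because $T$ has cohomological dimension two. Hence $H^2(T,M)\to H^2(\cG,M)$ is zero.

Identify $T$ with $\cM/\cM'$, and let $Y$ be open in $\cM'$ and normal in $\cM$. Taking $M=\cM'/Y$, we see that $\pi$ lifts to $\cM/Y$. There are only finitely many lifts, since $\cG$ is finitely generated. Passing to the inverse limit over $Y$ gives a lift $\cG\to\cM$. It is surjective because $\cM'\subseteq\Phi(\cM)$.
\end{proof}

We can now treat the case of a trivial character.

\begin{proposition}\label{prop:trivial}
If $\theta=1$ and $\cG$ is not abelian, then $\cG$ maps onto $\cM$.
\end{proposition}

\begin{proof}
Suppose that it does not. Consider the pairs $a,b\in\Hom(\cG,\Z_p)$ which are linearly independent modulo $p$. They form a compact set, and none has $a\cup b=0$ by Proposition \ref{prop:lift}. We have $H^2(\cG,\Z_p)=\varprojlim H^2(\cG,\Z/q\Z)$, because the groups $H^1(\cG,\Z/q\Z)$ are finite. So there is a power $q_0\geq p$ of $p$ such that
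\begin{equation}\label{eq:nonzero}
a\cup b\neq0\text{ in }H^2(\cG,\Z/q_0\Z)\text{ for all such pairs.}
\end{equation}

For a character $\chi:\cG\to\overline{\Q}_p^{\times}$ of finite order, let $\Q_p(\chi)$ be the field generated by its values, with $\cG$ acting through $\chi$. Let $h(\chi)$ be the dimension of $H^1(\cG,\Q_p(\chi))$ over this field.

\emph{Step 1: if $\chi$ has order $p^j>q_0$, then $h(\chi)=0$.} Since $\cG^{\ab}$ is torsion-free, $\ker\chi=a^{-1}(p^j\Z_p)$ for a surjection $a:\cG\to\Z_p$. Let $g\in\cG$ act on $R_i=\Z_p[\sigma]/(\sigma^{p^i}-1)$ as multiplication by $\sigma^{a(g)}$. Consider the modules of cocycles
$$Z_i=Z^1(\cG,R_i),\qquad\bar Z_i=Z^1(\cG,R_i/pR_i).$$
Cohomology classes modulo $p$ lift to $R_i$ by Shapiro's lemma and Lemma \ref{le:integral}, and coboundaries clearly lift. Thus $\bar Z_i=Z_i/pZ_i$, and $\dim\bar Z_i=\rk Z_i$. From $R_j\otimes\Q_p\simeq(R_{j-1}\otimes\Q_p)\oplus\Q_p(\chi)$ we obtain
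$$\dim\bar Z_j-\dim\bar Z_{j-1}=(p^j-p^{j-1})(1+h(\chi)).$$

The kernel of $(\sigma-1)^{p^{j-1}}$ on $R_j/pR_j$ is isomorphic to $R_{j-1}/pR_{j-1}$, so its kernel on $\bar Z_j$ is isomorphic to $\bar Z_{j-1}$. A Jordan block of $\sigma$ on $\bar Z_j$ of size $\ell\leq p^j$ therefore contributes $\max(\ell-p^{j-1},0)$ to the left side above. If $h(\chi)>0$, at least two blocks have size greater than $p^{j-1}$. Then $(\sigma-1)^{p^{j-1}-1}\bar Z_{j-1}$ has dimension at least two.

On $R_{j-1}/pR_{j-1}$, multiplication by $(\sigma-1)^{p^{j-1}-1}$ factors through the augmentation. So the map $\bar Z_{j-1}\to\Hom(\cG,\F_p)$ induced by the augmentation has rank at least two. Choose $z\in Z_{j-1}$ whose augmentation $b\in\Hom(\cG,\Z_p)$ is independent of $a$ modulo $p$. Under the ring homomorphism
$$R_{j-1}\to(\Z/p^{j-1}\Z)[x]/(x^2),\qquad\sigma\mapsto1+x,$$
the cocycle $z$ becomes $b+cx$, where $c(gg')=c(g)+c(g')+a(g)b(g')$. Thus $a\cup b$ is a coboundary modulo $p^{j-1}$. This contradicts \eqref{eq:nonzero}.

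\emph{Step 2: $C=[\cG,\cG]$ is finitely generated.} For an open subgroup $U\supseteq C$, Lemma \ref{le:integral} and Shapiro's lemma give
$$d(U)=\rk H^1(U,\Z_p)=\sum_\chi h(\chi),$$
where $\chi$ runs over the characters of $\cG/U$. Only finitely many characters of $\cG$ have order at most $q_0$, so Step 1 bounds $d(U)$ independently of $U$. Hence $H^1(C,\F_p)=\varinjlim H^1(U,\F_p)$ is finite.

\emph{Step 3: the contradiction.} The lattice $X=C^{\ab}$ is nonzero. Elements of $C$ act trivially on it, and all other elements of $\cG$ have infinite order modulo $C$. By Lemma \ref{le:lattice}(3), every element acts with finite order and nonnegative trace. The image of $\cG$ in $\Aut(X)$ is a finitely generated abelian torsion pro-$p$ group, so it is finite. The average of the traces over this image is positive, so $X\otimes\Q_p$ contains the trivial representation. Therefore $C/[C,\cG]$ is infinite.

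Now choose $q$ so that $U_q=\cG^qC$ acts trivially on $X$. Then $U_q/[C,C]$ is a central extension of an abelian group by $X$. Let $Y\subseteq X$ be its commutator subgroup. Commutators in this group are bilinear, so the commutator subgroup of $U_{pq}/[C,C]$ is $p^2Y$. Hence $X/p^2Y$ embeds in the torsion-free group $U_{pq}^{\ab}$, which forces $Y=p^2Y$ and so $Y=0$.

It follows that $[g^q,g'^q]\in[C,\cG]$ for all $g,g'\in\cG$. Modulo $[C,\cG]$ this element equals $[g,g']^{q^2}$. So $C/[C,\cG]$ is a finitely generated abelian group of finite exponent, and is finite. This is the desired contradiction.
\end{proof}

The next proposition compares two growth rates. A certain extension class has order at least $q^2$, but conjugation will show that its order is at most a constant multiple of $q$.

\begin{proposition}\label{prop:kernel}
If $\theta\neq1$ and $N=\ker\theta$ is finitely generated, then $N$ is abelian.
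\end{proposition}

\begin{proof}
Suppose not. By Proposition \ref{prop:trivial} there is a surjection $N\to\cM$. Let $N_q$ and $R$ be the kernels of the induced maps from $N$ and from $\cF$ onto $Q=\cM^{\ab}/q\cM^{\ab}\simeq(\Z/q\Z)^2$. Let $c_q\in H^2(Q,N_q^{\ab})$ be the class of
\begin{equation}\label{eq:extension}
1\to N_q^{\ab}\to N/[N_q,N_q]\to Q\to1.
\end{equation}
Since $\cF''\subseteq[R,R]$, this extension maps onto $\cF/[R,R]$ compatibly with the projections to $Q$. By (B), the order of $c_q$ is divisible by $q^2$.

Fix $t\in\cG$, independent of $q$, such that $\theta(t)\neq1$ and $t$ acts trivially on $N/\Phi(N)$. By Lemma \ref{le:lattice}(2), conjugation by $t$ on $N^{\ab}$ is multiplication by $\theta(t)$. In particular $t$ normalizes $N_q$, and $u=t^{pq}$ acts trivially on $Q$.

We claim that $u$ also acts trivially on $N_q/\Phi(N_q)$. Let $I$ be the augmentation ideal of $\F_p[[N]]$, and let $I_q$ be the kernel of $\F_p[[N]]\to\F_p[Q]$. Conjugation by $t$ is a ring automorphism $\tau$ which is trivial on $I/I^2$. Hence $(\tau-1)I^i\subseteq I^{i+1}$ for all $i$, and
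$$(\tau^{pq}-1)I=(\tau-1)^{pq}I\subseteq I^{pq+1}.$$
Since $\F_p[Q]\simeq\F_p[x,y]/(x^q,y^q)$, we have $I^{2q-1}\subseteq I_q$, and therefore $I^{pq+1}\subseteq I_qI$. So $u$ acts trivially on $I_q/I_qI$. The claim follows from the standard isomorphism $N_q/\Phi(N_q)\simeq I_q/I_qI$ given by $g\mapsto g-1$.

Apply Lemma \ref{le:lattice}(2) to $N_q$ and $u$. It shows that conjugation by $u$ is an automorphism of \eqref{eq:extension} which is the identity on $Q$ and is multiplication by $\theta(u)$ on $N_q^{\ab}$. Thus $(\theta(u)-1)c_q=0$, and $q^2$ divides $\theta(t)^{pq}-1$. But $\theta(t)^{pq}-1$ has the same $p$-adic valuation as $pq(\theta(t)-1)$. This is impossible for large $q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:alternative}]
By Proposition \ref{prop:trivial} we may assume that $\theta\neq1$. Put $N=\ker\theta$, and let $t$ lift a generator of $\cG/N\simeq\Z_p$. Then
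$$\cG^{\ab}\simeq\Z_p\oplus N^{\ab}/(t-1)N^{\ab},$$
where $t$ acts by conjugation. If the second summand is infinite, then $\theta$ factors through a surjection $\cG\to\Z_p^2$, and Proposition \ref{prop:lift} applies.

Otherwise $N^{\ab}$ is a finitely generated torsion module over $\Z_p[[t-1]]$. So $N^{\ab}\otimes\Q_p$ has finite dimension, say $\lambda$. Put $X=X(N)$. The groups $\langle N,t^{p^j}\rangle$ are open in $\cG$, so Lemma \ref{le:lattice}(1) shows that each $X/(t^{p^j}-1)X$ is free over $\Z_p$, necessarily of rank at most $\lambda$. Reducing modulo $p$ and passing to the limit gives $\dim X/pX\leq\lambda$. Hence $N$ is finitely generated, and it is abelian by Proposition \ref{prop:kernel}.

We may now regard $Y=(t-1)X$ as a subgroup of $N$ normalized by $t$. By Lemma \ref{le:lattice}(3), $t$ has finite order on the lattice $X$. So $t-1$ is injective on $Y$, and $Y/(t-1)Y$ is finite. Lemma \ref{le:lattice}(1), applied to $Y$, shows that this quotient is zero. By Nakayama's lemma $Y=0$. Thus $\cG$ acts on $N$ through $\theta$.
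\end{proof}

\section{Computing realization multiplicities}\label{sec:proofs}

It remains to combine the preceding sections.

\begin{proof}[Proof of Theorem \ref{th:general}]
Let $L/F$ have group $\Gamma_k(G)$, and let $K$ be the fixed field of $\F_p[G]^k$. By Lemmas \ref{le:dictionary} and \ref{le:count} we have $J(K)\simeq\F_p[G]^k\oplus W$ and $\nu(\Gamma_k(G),F)\geq|W|^k$. Proposition \ref{prop:complement} gives $|W|\geq p^{s_p(G)}$. The cases of equality follow from Proposition \ref{prop:upper}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:two}]
The group $\Gamma$ has $(p^2-1)(p^2-p)|\Phi(\Gamma)|^2$ generating pairs. These correspond to the surjections $\cF\to\Gamma$, and two surjections have the same kernel exactly when they differ by an automorphism of $\Gamma$. So the number $\nu_0$ of kernels is given by the stated formula. A field with $G_F(p)=\cF$ shows that $\nu(\Gamma)\leq\nu_0$.

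Now let $F\in\mathfrak{F}(\Gamma)$, and fix a surjection $\psi:G_F(p)\to\Gamma$. Suppose first that $J(F)$ is infinite. Since $\Gamma$ is not metacyclic, $\Phi(\Gamma)$ is nontrivial and contains a central element $z$ of $\Gamma$ of order $p$. The maps $g\mapsto\psi(g)z^{\chi(g)}$, for $\chi\in J(F)$, are distinct surjective homomorphisms. Hence $\nu(\Gamma,F)$ is infinite.

If $J(F)$ is finite, then Proposition \ref{prop:h90} allows us to apply Theorem \ref{th:alternative} to $G_F(p)$. In the second alternative we could write $\Gamma=A\langle t\rangle$, where $A$ is an abelian normal subgroup on which $t$ acts as a power map. If $t\in\Phi(\Gamma)$, then $\Gamma=A$ is abelian on two generators. If not, then $\Gamma=\langle x,t\rangle$ for some $x\in A$, and $\langle x\rangle$ is normal. Either way $\Gamma$ would be metacyclic.

So $G_F(p)$ maps onto $\cM$. Since $\Gamma$ is metabelian, every surjection $\cF\to\Gamma$ factors through $\cM$. Therefore $\nu(\Gamma,F)\geq\nu_0$.
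\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
If $k\geq2$ or $p=2$, this is the case $G=\Z/p^n\Z$ of Theorem \ref{th:general}. Suppose that $p$ is odd and $k=1$. The group $\F_p[\Z/p^n\Z]\rtimes\Z/p^n\Z$ is metabelian and has two generators. It is not metacyclic, because it contains an elementary abelian subgroup of rank $p^n\geq3$. By Theorem \ref{th:two} its realization multiplicity is attained by a field with $G_F(p)=\cF$, and by Lemma \ref{le:free} it equals $p^n(p+1)$.
\end{proof}

\begin{remark*}
Metacyclic groups must be excluded from Theorem \ref{th:two}. For $\Z/p^2\Z\times\Z/p\Z$ the formula gives $p+1$, but this group occurs only once over $\F_\ell((x))$ when $p$ divides $\ell-1$ exactly once. We have not proved Theorem \ref{th:two} without the metabelian hypothesis; for that it would suffice to replace $\cM$ by $\cF$ in Theorem \ref{th:alternative}.
\end{remark*}

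\end{document}
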